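# The quantum capacity of the platypus channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quantum capacity of the qutrit platypus channel $\mathcal N_s$ for every $s\in[0,\frac12]$. It equals the single-letter coherent information. In qubits per use, it is the solution $Q$ of $2^{-Q}+2^{-Q/(1-s)}=1$. This was previously known only under the spin alignment conjecture. For the higher-dimensional platypus channels $\mathcal M_{d+1}$ we show that the capacity is $(1+o(1))\frac{\log d}{d}$, improving the previous bound $O(d^{-1/2})$.

## 1. Introduction

Logarithms are natural, and all spaces are finite-dimensional. Put $\eta(u)=-u\log u$ and $S(R)=\operatorname{Tr}\eta(R)$ for $R\ge0$. We write $H$ for Shannon entropy and $D$ for classical relative entropy. By the Lloyd–Shor–Devetak theorem, the quantum capacity of a channel $\mathcal N$ with complement $\mathcal N^c$ is

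$$Q(\mathcal N)=\sup_n\tfrac1nQ^{(1)}(\mathcal N^{\otimes n}),\qquad Q^{(1)}(\mathcal N)=\max_\rho\big[S(\mathcal N(\rho))-S(\mathcal N^c(\rho))\big].$$

Let $\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$ be a state with largest eigenvalue $\lambda=\sigma_1$. The *platypus channel* $\mathcal O_\sigma$ is given by the isometry

$$|0\rangle\mapsto\sum_{i=1}^d\sqrt{\sigma_i}\,|i\rangle|i\rangle,\qquad |i\rangle\mapsto|0\rangle|i\rangle\quad(1\le i\le d).$$

The first factor goes to the receiver and the second to the environment. The qutrit channel $\mathcal N_s$ is the case $\sigma=\operatorname{diag}(1-s,s)$, and $\mathcal M_{d+1}$ is the case $\sigma=I/d$.

### Previous results

The qutrit channel goes back to Wang–Duan and Siddhu; see [2]. Leditzky, Leung, Siddhu, Smith and Smolin [2, 3] computed its single-letter coherent information and showed that its private and classical capacities are one bit. They also showed that its coherent information is superadditive with channels as simple as the erasure channel. They obtained $Q=Q^{(1)}$ conditionally on the following statement.

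**Spin alignment conjecture [2].** Fix a probability measure $\mu$ on the subsets of $[n]$. Among all choices of states $\omega_M$ on $(\mathbb C^d)^{\otimes M}$, the entropy of

$$\rho=\sum_{M\subseteq[n]}\mu_M\,\omega_M\otimes\sigma^{\otimes M^c}\tag{1}$$

is minimized by $\omega_M=|1\rangle\langle1|^{\otimes M}$.

Unconditionally, the best closed-form upper bound was $Q(\mathcal O_\sigma)\le\log(1+\sqrt\lambda)$ [2, 4]. Numerical semidefinite programming bounds also leave a gap [2, 3].

Alhejji and Knill [5] proved the conjecture for classical $\omega_M$, and proved its analogue for integer Rényi orders. Alhejji [6] settled $n=2$. Song and Chen [7] disproved the stronger majorization version for $n=3$. King's theorem on depolarizing channels [8] covers product measures $\mu$ when $\sigma=I/d$ and the $\omega_M$ are marginals of a single state. Song, Wang, Tomamichel and Fang [9] recently strengthened that case to shifted log-determinants.

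### New results

Let $q=q(\lambda)>1$ be the unique solution of $q^{-1}+q^{-1/\lambda}=1$.

**Theorem 1.** If $\lambda\ge\frac12$, then $Q^{(1)}(\mathcal O_\sigma^{\otimes n})=n\log q$ for all $n$. In particular,

$$Q(\mathcal N_s)=Q^{(1)}(\mathcal N_s)=\log q(1-s)\qquad\text{for all }s\in[0,\tfrac12].$$

For example, $\mathcal N_{1/2}$ has capacity $\log_2\frac{1+\sqrt5}2\approx0.694$ qubits, whereas the bound above is about $0.772$. The superadditivity statements for quantum capacity in [3] that assumed $Q(\mathcal N_s)=Q^{(1)}(\mathcal N_s)$ no longer need that assumption.

**Theorem 2.** For every $\sigma$,

$$\log q\le Q(\mathcal O_\sigma)\le\lambda\log\Big(\frac43+\frac3{4\lambda}\Big).$$

Consequently $Q(\mathcal M_{d+1})=(1+o(1))\frac{\log d}d$ as $d\to\infty$.

Write $\pi_p(M)=p^{|M|}(1-p)^{n-|M|}$.

**Theorem 3.** The spin alignment conjecture holds for $\mu=\pi_p$ whenever $p\ge\frac34$, for all $n$, $d$ and $\sigma$.

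We do not prove the conjecture for arbitrary $\mu$, and we do not determine the exact capacity when $\lambda<\frac12$.

### Method

Alhejji and Kelson-Packer [1] proved that alignment is optimal for a sum of two tensor products. They bound from below how much of the support of one summand lies outside the support of the other. They do so by slicing along one tensor factor at a time and aligning that factor.

We also treat one site at a time, though we do not use their theorem. Slicing (1) along one site leaves a sum of two operators, $\sigma\otimes X+Y$. We bound from below the entropy that $Y$ adds to the other summand. This entropy is an integral of shifted log-determinants, which are also the main tool in [9].

The difficulty is that $Y$ is entangled across the slice. Measuring the sliced site removes the entanglement, but it disturbs the weights $\mu_M$, because different $\omega_M$ have different marginals there. We use a maximum principle to reduce to the case where all these marginals agree.

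## 2. The entropy added by a second summand

Let $X\ge0$ act on a space $K$, and let $Y\ge0$ act on $A\otimes K$. Their traces are $x$ and $y$. Operators on one factor are tensored with the identity when necessary. Subscripts $A$ and $K$ denote marginals, and $\{\cdot,\cdot\}$ is the anticommutator. Define

$$F(X,Y)=S(I_A\otimes X+Y)-S(I_A\otimes X).$$

Then $F(cX,cY)=cF(X,Y)+y\,\eta(c)$ for $c>0$.

The scalar identity $\int_0^\infty[\log(1+\frac ut)-\frac u{1+t}]\,dt=\eta(u)+u$ gives, for any $R\ge0$ on $A\otimes K$,

$$S(R+Y)-S(R)=\int_0^\infty\Big[\log\det\big(I+Y^{1/2}(t+R)^{-1}Y^{1/2}\big)-\frac y{1+t}\Big]dt-y.\tag2$$

In particular, the left side is nonincreasing in $R$. Since $X\le xI$, and $\det(I+N)\ge1+\operatorname{Tr}N$ for $N\ge0$, we also get

$$F(X,Y)\ge\eta(x+y)-\eta(x).\tag3$$

For $t>0$ put

$$Z=X(t+X)^{-1},\qquad U=(t+X)^{-1/2}Y^{1/2},\qquad \Pi=U(I+U^*U)^{-1}U^*.$$

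These satisfy $0\le Z\le\min(1,x/t)$ and $0\le\Pi\le\min(1,y/t)$. Define

$$C=\int_0^\infty\operatorname{Tr}(Z\Pi_K)\,dt,\qquad T=\int_0^\infty\operatorname{Tr}(\Pi_K^2)\,dt.$$

Let $w$ run over a Hilbert–Schmidt orthonormal basis of Hermitian operators on $A$. For $L$ on $A$ and $N$ on $A\otimes K$,

$$\sum_w\operatorname{Tr}(wL)\,w=L,\qquad\sum_wwNw=I_A\otimes N_K.\tag4$$

**Lemma 4.** With $Y^{w,\tau}=(I+\tau w)^{1/2}Y(I+\tau w)^{1/2}$,

$$\frac d{d\tau}F(\tau X,Y)\Big|_{\tau=1}=-C,\qquad\sum_w\frac{d^2}{d\tau^2}F(X,Y^{w,\tau})\Big|_{\tau=0}=-T.$$

*Proof.* Use (2). In the first case the derivative of the integrand is $-\operatorname{Tr}[(I+U^*U)^{-1}U^*ZU]=-\operatorname{Tr}(Z\Pi)$.

In the second case $w$ commutes with $X$, so the determinant equals $\det(I+U^*U+\tau U^*wU)$. The other terms of (2) are affine in $\tau$. The second derivative of the integrand is therefore $-\operatorname{Tr}(\Pi w\Pi w)$. By (4), its sum over $w$ is $-\operatorname{Tr}\Pi_K^2$.

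These derivatives are $O(\min(1,t^{-2}))$, locally uniformly in $\tau$. This justifies differentiating under the integral, even for singular $X$ and $Y$. ∎

The next lemma is the main estimate. It bounds the curvature $T$ from below by the average purity on $A$ of any decomposition of $Y$.

**Lemma 5.** Let $Y=\sum_jY_j$ have trace $1$, with $Y_j\ge0$. Write $(Y_j)_A=y_j\xi_j$, where $\xi_j$ is a state. Put

$$\Gamma=\sum_jy_j\operatorname{Tr}\xi_j^2,\qquad r=\operatorname{Tr}X,\qquad h=\frac1{1+r}.$$

If $r=0$, then $T\ge\Gamma$. If $r>0$, then

$$T\ge h^2\Gamma+h(1-h)+2h\big[C-r\log(1+1/r)\big].\tag5$$

*Proof.* Put

$$\Delta=t\big[(t+X)^{-1}-(t+X+Y)^{-1}\big]=(I-Z)^{1/2}\,\Pi\,(I-Z)^{1/2}.$$

**Step 1.** We show that

$$\Gamma\le\int_0^\infty\operatorname{Tr}\big(\Delta_K^2+2Z\Delta_K\big)\,dt.\tag6$$

We have $Z+\Delta=(X+Y)(t+X+Y)^{-1}$ and $\frac d{dt}\frac{t^2}{t+u}=1-\big(\frac u{t+u}\big)^2$. Hence

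$$\frac d{dt}(t\Delta)=(Z+\Delta)^2-Z^2=\{Z+\tfrac12\Delta,\Delta\},\qquad\lim_{t\to\infty}t\Delta=Y.$$

Let $G(t)$ solve $G'=t^{-1}(Z+\frac12\Delta)G$ with $G(\infty)=I$. The coefficient is $O(t^{-2})$ at infinity, so this terminal value problem has a unique solution. Define $\Delta_j=t^{-1}GY_jG^*\ge0$. Then

$$\frac d{dt}(t\Delta_j)=\{Z+\tfrac12\Delta,\Delta_j\},\qquad\lim_{t\to\infty}t\Delta_j=Y_j.$$

Uniqueness for this linear equation gives $\sum_j\Delta_j=\Delta$.

Put $N_j=2\xi_j-(\operatorname{Tr}\xi_j^2)I_A$. Then $N_j\le2\xi_j-\xi_j^2\le I_A$. Also, by (4),

$$I_A\otimes\Delta_K-\tfrac12\{N_j,\Delta\}=\sum_w\big(w-\operatorname{Tr}w\xi_j\big)\,\Delta\,\big(w-\operatorname{Tr}w\xi_j\big)\ge0.$$

The function $f(t)=\sum_j\operatorname{Tr}(N_j\,t\Delta_j)$ satisfies $f(0+)=0$ and $f(\infty)=\Gamma$. The two operator inequalities give

$$f'(t)=\sum_j\operatorname{Tr}\Big[\Delta_j\big(2N_j\otimes Z+\tfrac12\{N_j,\Delta\}\big)\Big]\le\operatorname{Tr}\big(2Z\Delta_K+\Delta_K^2\big).$$

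This proves (6). If $r=0$, then $Z=0$ and $\Delta=\Pi$, so (6) says that $T\ge\Gamma$.

**Step 2.** Let $r>0$. Work in an eigenbasis of $X$, with eigenvalues $x_i$. Put $u_i=t/(t+x_i)$, and let $P_{ik}$ be the entries of $\Pi_K$. Then

$$\begin{aligned}
&\operatorname{Tr}\big[\Pi_K^2-h^2(\Delta_K^2+2Z\Delta_K)-2hZ\Pi_K\big]\\
&\quad=\sum_{i,k}(1-h^2u_iu_k)|P_{ik}|^2-2h\sum_i(1-u_i)(1+hu_i)P_{ii}\\
&\quad\ge-h^2\sum_i(1-u_i)^2\,\frac{1+hu_i}{1-hu_i}.
\end{aligned}$$

The last line drops the off-diagonal terms and completes the square in each $P_{ii}$.

Now integrate over $t$. Terms with $x_i=0$ vanish, and for the others $(1-u_i)^2dt=x_i\,du_i$. Using (6), we obtain

$$T-h^2\Gamma-2hC\ge-rh^2\int_0^1\frac{1+hu}{1-hu}\,du=rh^2-2hr\log\frac1{1-h}.$$

Since $rh=1-h$ and $\frac1{1-h}=1+\frac1r$, this is (5). ∎

## 3. Removing one site

For $0<\alpha<1$ put $c=\frac{1-\alpha}{2\alpha}$, so that $\alpha=\frac1{1+2c}$. Define

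$$\nu(r)=0\quad(0\le r\le c),\qquad\nu(r)=\frac\alpha2\,\frac{(r-c)^2}{r(1+r)}\quad(r\ge c).$$

For $r\ge c$ and $h=1/(1+r)$, we have

$$\nu=\tfrac\alpha2\big[1+c^2/r-(1+c)^2h\big],\qquad r^2\nu'=\tfrac\alpha2\big[(1+c)^2r^2h^2-c^2\big].$$

Direct substitution shows that, on this range,

$$\nu'\ge0,\qquad(r^2\nu')'\ge0,\qquad(r^2\nu')'-2hr\nu'-2\nu=h-\alpha.\tag7$$

**Proposition 6.** Let $\Phi_j$ be finitely many channels, from spaces $B_j$ to $K$, and let $\ell_j\in\mathbb R$. Suppose that

$$S\Big(\sum_j\Phi_j(\theta_j)\Big)\ge\alpha\sum_j\eta(y_j)+\sum_j\ell_jy_j\tag8$$

for all $\theta_j\ge0$ on $B_j$ whose traces $y_j$ sum to $1$.

Let $\Omega_j\ge0$ on $A\otimes B_j$ have traces $y_j$ summing to $1$, and put $Y=\sum_j(\mathrm{id}\otimes\Phi_j)(\Omega_j)$. Then every $X\ge0$ on $K$ with trace $r$ satisfies

$$F(X,Y)\ge\eta(1+r)-\eta(r)-\nu(r)+\alpha\sum_j\eta(y_j)+\sum_j\ell_jy_j.\tag9$$

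*Proof.* Fix $\varepsilon>0$. Allow any total trace $y=\sum_jy_j>0$, and define

$$\mathcal B=\frac{\nu(x/y)}y\big(y^2-\operatorname{Tr}Y_A^2\big),$$

$$\mathcal E=F(X,Y)-\eta(x+y)+\eta(x)-\alpha\Big[\sum_j\eta(y_j)-\eta(y)\Big]-\sum_j\ell_jy_j+\mathcal B+\varepsilon x.$$

The function $\mathcal E$ is continuous and homogeneous of degree one in $(X,(\Omega_j))$. On the set $y=1$, (3) bounds it below by $\varepsilon x$ minus a constant. It therefore attains a minimum $m$ on that set.

It suffices to prove $m\ge0$. Indeed $\mathcal B\le\nu(x)$ when $y=1$, so (9) then follows by letting $\varepsilon\to0$.

Fix a minimizer. Use the notation $r,h,\xi_j,\Gamma$ of Lemma 5 for $Y_j=(\mathrm{id}\otimes\Phi_j)(\Omega_j)$, omitting indices with $y_j=0$. Put

$$\xi=Y_A,\qquad\gamma=\operatorname{Tr}\xi^2,\qquad\delta=1-\gamma.$$

Since $\Gamma-\gamma=\sum_jy_j\operatorname{Tr}[(\xi_j-\xi)^2]$, we have $0\le1-\Gamma\le\delta$.

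If $r=c$, replace $\nu$ near $c$ by the smooth formula that defines it to the right of $c$. This can only increase $\mathcal E$, and it leaves the value at the minimizer unchanged. So we may treat $\nu$ as smooth near $r$.

**The second-order condition.** By homogeneity, $\mathcal E-my\ge0$, with equality at the minimizer. Keep $X$ fixed and replace every $\Omega_j$ by $(I+\tau w)^{1/2}\Omega_j(I+\tau w)^{1/2}$. Then $Y$ becomes $Y^{w,\tau}$, and $y_j$ becomes $y_j(1+\tau\operatorname{Tr}w\xi_j)$.

Let dots denote derivatives at $\tau=0$. By (4), $\sum_w\dot y^2=\gamma$ and $\sum_{w,j}\dot y_j^2/y_j=\Gamma$. Each second derivative of $\mathcal E-my$ is nonnegative. Summing over $w$ and using Lemma 4 gives

$$T\le h\gamma+\alpha(\Gamma-\gamma)+\sum_w\ddot{\mathcal B}.\tag{10}$$

If $r<c$, the last term vanishes. If $r\ge c$, write $\mathcal B=k(y)E$, where $k(y)=\nu(r/y)/y$ and $E=y^2-\operatorname{Tr}Y_A^2$. At $y=1$,

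$$k=\nu,\qquad k'=-(\nu+r\nu')\le0,\qquad k''=r^2\nu''+4r\nu'+2\nu.$$

Along the variation, $E=(1+\tau\operatorname{Tr}w\xi)^2-\operatorname{Tr}[((I+\tau w)\xi)^2]$. Thus (4) gives

$$\sum_w\ddot E=-2\delta,\qquad\sum_w\dot y\dot E=2(\gamma-\operatorname{Tr}\xi^3)\ge\gamma\delta.$$

Here we used $\operatorname{Tr}\xi^3\le\gamma^{3/2}\le\gamma(1+\gamma)/2$. It follows that, for $r\ge c$,

$$\sum_w\ddot{\mathcal B}\le\delta\big[-2\nu+\gamma\,(r^2\nu')'\big]\le\delta\big[-2\nu+(r^2\nu')'\big].\tag{11}$$

**The minimizer has $r=0$.** Suppose that $r>0$. Stationarity under $X\mapsto\tau X$, together with Lemma 4, gives

$$C-r\log(1+1/r)=r(\nu'\delta+\varepsilon).$$

Insert this into (5) and compare with (10). The result is

$$0<2hr\varepsilon\le(h^2-\alpha)(1-\Gamma)+(\alpha-h-2hr\nu')\,\delta+\sum_w\ddot{\mathcal B}.\tag{12}$$

If $r<c$, then $h>\alpha$ and $\nu$ vanishes near $r$. The right side of (12) is then at most $(\max(h^2,\alpha)-h)\delta\le0$.

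If $r\ge c$, then $h^2\le(1+c)^{-2}\le\alpha$, so the first term on the right is nonpositive. The sum of the other two is nonpositive by (11) and (7).

Both cases contradict (12). Hence $r=0$.

**The value at the minimizer.** Now $h=1$. Lemma 5 and (10) give $\Gamma\le\gamma+\alpha(\Gamma-\gamma)$. Since $\alpha<1$, this forces $\Gamma=\gamma$. Thus $\xi_j=\xi$ for every $j$.

Choose an orthonormal basis of $A$ and put $v_i=\langle i|\xi|i\rangle$. For $v_i>0$, the operators $\langle i|\Omega_j|i\rangle/v_i$ have traces exactly $y_j$. So (8) gives

$$S\big(\langle i|Y|i\rangle/v_i\big)\ge\alpha\sum_j\eta(y_j)+\sum_j\ell_jy_j.$$

Finally, $Y=\sum_iY^{1/2}(|i\rangle\langle i|\otimes I)Y^{1/2}$, and the $i$th summand has the same nonzero spectrum as $\langle i|Y|i\rangle$. Concavity of entropy gives

$$F(0,Y)=S(Y)\ge\sum_iv_i\,S\big(\langle i|Y|i\rangle/v_i\big).$$

Therefore $m\ge0$. ∎

## 4. Induction over the sites

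For $\rho$ as in (1), define

$$J=H(\mu)+\mathbb E_\mu|M^c|\,S(\sigma)-S(\rho).$$

We will see in Section 6 that $J$ bounds the coherent information. Proposition 6 needs $\alpha<1$, so we induct on an upper bound for $J$ that contains an extra relative entropy term.

Fix $r_0>0$ and $\alpha\in(0,1)$. Put

$$\beta=1-\alpha,\qquad p_0=\frac\lambda{\lambda+r_0},\qquad a=\log(1+r_0),\qquad b=\lambda\log(1+1/r_0).$$

For $r\ge0$ and $p=\lambda/(\lambda+r)$, define

$$g(r)=a+\frac{br}\lambda+\eta(1+r)-\eta(r)-\frac\beta p\,D(p\|p_0),\tag{13}$$

where $D(p\|p_0)$ is the binary relative entropy. Call $(r_0,\alpha)$ *admissible* if $g\ge\nu$ on $[0,\infty)$. The weaker condition $g\ge0$ is a strong data processing inequality, in the sense of Ahlswede and Gács [10], for a classical binary channel.

**Proposition 7.** If $(r_0,\alpha)$ is admissible, then for all $n$, $\mu$ and $(\omega_M)$,

$$J\le a\,\mathbb E_\mu|M|+b\,\mathbb E_\mu|M^c|-\beta D(\mu\|\pi_{p_0}).\tag{14}$$

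*Proof.* Put

$$l_1=-a-\beta\log p_0,\qquad l_0=S(\sigma)-b-\beta\log(1-p_0),$$

and $\ell^{(n)}_M=l_1|M|+l_0(n-|M|)$. Then (14) is equivalent to

$$S(\rho)\ge\alpha H(\mu)+\mathbb E_\mu\,\ell^{(n)}_M.\tag{15}$$

This is trivial for $n=0$. Assume it for $n-1$. That assumption is exactly (8) for the channels

$$\Phi_M(\theta)=\theta\otimes\sigma^{\otimes([n-1]\setminus M)},\qquad M\subseteq[n-1].$$

Let $A$ be site $n$, and let $p$ be the probability that $n\in M$. By continuity we may assume $0<p<1$. Let $\mu^0$ and $\mu^1$ be the laws of $M\setminus\{n\}$ given $n\notin M$ and $n\in M$, respectively. Splitting (1) in the same way gives

$$\rho=(1-p)\,\sigma\otimes\rho_0+pY$$

for states $\rho_0$ and $Y$.

Put $r=\lambda(1-p)/p$ and $H_2(p)=\eta(p)+\eta(1-p)$. Since $\sigma\le\lambda I$, the monotonicity of (2) gives

$$\begin{aligned}S(\rho)&\ge S\big((1-p)\sigma\otimes\rho_0\big)+F\big(\lambda(1-p)\rho_0,\,pY\big)\\&=H_2(p)+(1-p)\big[S(\sigma)+S(\rho_0)\big]+pF(r\rho_0,Y).\end{aligned}$$

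Bound $S(\rho_0)$ by the induction hypothesis and $F(r\rho_0,Y)$ by Proposition 6. The chain rule $H(\mu)=H_2(p)+(1-p)H(\mu^0)+pH(\mu^1)$ then yields

$$\begin{aligned}
S(\rho)-\alpha H(\mu)-\mathbb E_\mu\ell_M^{(n)}&\ge\beta H_2(p)+(1-p)(S(\sigma)-l_0)-pl_1\\
&\qquad+p\big[\eta(1+r)-\eta(r)-\nu(r)\big]\\
&=p\,[g(r)-\nu(r)]\ge0.
\end{aligned}$$

This proves (15). ∎

## 5. Admissible parameters

**Lemma 8.** The pair $(r_0,\alpha)$ is admissible in each of the following cases.

1. $\lambda\ge\frac12$, $r_0=q-1$ and $\alpha=(1+\frac{12}5r_0)^{-1}$.
2. $\lambda<1$, $0<r_0\le\lambda/3$ and $\alpha=1-\lambda$.

*Proof.* From (13),

$$g(r_0)=g'(r_0)=0,\qquad g(0)=\log(1+r_0)-\beta\log(1+r_0/\lambda),$$

$$g''(r)=\frac1{r(1+r)}-\frac\beta{r(\lambda+r)}=\frac1{r(1+r)}\Big[\alpha-\frac{\beta(1-\lambda)}{\lambda+r}\Big].\tag{16}$$

We will also use Jensen's inequality in the following form, valid for convex $\phi$ and $r\ge r_1$:

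$$\int_{r_1}^r(r-u)\phi(u)\,du\ge\frac{(r-r_1)^2}2\,\phi\Big(\frac{2r_1+r}3\Big).\tag{17}$$

**Case 1.** Here $c=\frac65r_0$.

*Bounds on $r_0$.* The equation for $q$ says that $\lambda=\log(1+r_0)/\log(1+1/r_0)$. The right side increases with $r_0$ and equals $\frac12$ at $r_*=(\sqrt5-1)/2$. Hence $r_0\ge r_*>\frac35$.

Next, $r_0/\lambda=\psi(r_0)$, where $\psi(r)=r\log(1+1/r)/\log(1+r)$. Using $\log(1+u)\le u$,

$$\frac{r\psi'(r)}{\psi(r)}=1-\frac1{(1+r)\log(1+1/r)}-\frac r{(1+r)\log(1+r)}\le0.$$

So $r_0/\lambda\le\psi(r_*)=\sqrt5-1$.

*Nonnegativity of $g$.* The function $(1+\frac5{12r})\log(1+r)$ is increasing, since its derivative is at least $\frac7{12(1+r)}$. Therefore

$$\frac{g(0)}\beta\ge\Big(1+\frac5{12r_*}\Big)\log(1+r_*)-\log\sqrt5>0.8056-0.8048>0.$$

Moreover,

$$\frac\beta\alpha(1-\lambda)=\frac{12}5\cdot\frac{r_0}\lambda\cdot\lambda(1-\lambda)\le\frac35(\sqrt5-1)<\frac34.$$

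With $\lambda\ge\frac12$, (16) now gives

$$g''(r)\ge\frac\alpha{r(1+r)}\cdot\frac{4r-1}{4r+2}\ge\frac{5\alpha}{6(1+r)^2}\qquad(r\ge\tfrac35).\tag{18}$$

The second inequality is equivalent to $4r^2+8r\ge6$.

The bracket in (16) is nondecreasing in $r$ and positive at $r_0$. So for some $r_1\in[0,r_0)$, the function $g$ is concave on $[0,r_1]$ and convex on $[r_1,\infty)$. Its double zero at $r_0$ makes it nonnegative on the second interval. Since $g(0)>0$, it is also nonnegative on the first. This settles the range $r\le c$.

*The range $r>c$.* Write $r=vr_0$ with $v>\frac65$, and put $k=1/r_0<\frac53$. Taylor's formula, (17) and (18) give

$$\frac{g(r)}{\nu(r)}\ge\frac56\cdot\frac{(v-1)^2\,v\,(k+v)}{(v-\frac65)^2\,(k+\frac{v+2}3)^2}\ge\frac{\frac52(v-1)^2\,v\,(3v+5)}{(v-\frac65)^2(v+7)^2}.$$

The last step holds because the middle expression decreases in $k$. With $t=v-1>0.2$, the final numerator minus the denominator is exactly

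$$(t-1)^2(6.5t^2+24.9t-5)+(10.66t^2-9.94t+2.44).$$

The quadratic $6.5t^2+24.9t-5$ is positive for $t\ge0.2$. The last quadratic is positive because its discriminant is negative. Hence $g\ge\nu$.

**Case 2.** Here (16) becomes

$$g''(r)=\frac\alpha{(1+r)(\lambda+r)}>0,$$

so $g\ge0$. Also $c=\frac\lambda{2(1-\lambda)}\ge\frac\lambda2$.

Let $r=\lambda v\ge c$, so that $v\ge\frac12$. Restrict the integral in Taylor's formula to $[\lambda/3,r]$ and apply (17). This gives the first of the bounds

$$g(r)\ge\frac{\alpha\lambda}{2(1+r)}\cdot\frac{(v-\frac13)^2}{\frac{11}9+\frac v3},\qquad\nu(r)\le\frac{\alpha\lambda}{2(1+r)}\cdot\frac{(v-\frac12)^2}v.$$

It remains to check the sign of

$$v(v-\tfrac13)^2-(v-\tfrac12)^2(\tfrac{11}9+\tfrac v3)=\tfrac23v^3-\tfrac{14}9v^2+\tfrac54v-\tfrac{11}{36}.$$

This cubic equals $\frac1{72}$ at $v=\frac12$. It is increasing, since its derivative has discriminant $(\frac{28}9)^2-10<0$. Hence $g\ge\nu$. ∎

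## 6. Proofs of the theorems

We first recall the reduction from [2]. The input space of $\mathcal O_\sigma^{\otimes n}$ is $\bigoplus_M(\mathbb C^d)^{\otimes M}$, where $M$ is the set of sites whose input is orthogonal to $|0\rangle$. Let an arbitrary input state have diagonal blocks $\mu_M\omega_M$.

Different sets $M$ lead to orthogonal subspaces at the receiver. The off-diagonal blocks therefore do not contribute to the environment's state, which is exactly (1). Pinching the receiver's state onto these subspaces gives

$$\bigoplus_M\mu_M\,|0\rangle\langle0|^{\otimes M}\otimes\sigma^{\otimes M^c}.$$

Pinching does not decrease entropy, so the coherent information of the input is at most $J$.

Now take $n=1$ and the input $(1-p_0)|0\rangle\langle0|+p_0|1\rangle\langle1|$. Its coherent information equals $J$, and its value is

$$p_0\big[\eta(r_0)-\eta(1+r_0)\big]=p_0a+(1-p_0)b.\tag{19}$$

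For $r_0=q-1$ we have $a=b=\log q$. Tensor powers of this input show that $Q^{(1)}(\mathcal O_\sigma^{\otimes n})\ge n\log q$ for every $\sigma$.

**Proof of Theorem 1.** Use case 1 of Lemma 8. Since $a=b=\log q$, Proposition 7 gives

$$J\le n\log q-\beta D(\mu\|\pi_{p_0})\le n\log q$$

for every input. This matches the lower bound. ∎

**Proof of Theorem 2.** For $\lambda=1$, use Theorem 1. Otherwise use case 2 of Lemma 8 with $r_0=\lambda/3$, so that $p_0=\frac34$ and $\beta=\lambda$. Maximizing the right side of (14) over $\mu$ by the Gibbs variational principle gives

$$\frac Jn\le\lambda\log\Big(\tfrac34e^{a/\lambda}+\tfrac14e^{b/\lambda}\Big)\le\lambda\log\Big(\tfrac34e^{1/3}+\tfrac14+\tfrac3{4\lambda}\Big).$$

Since $\frac34e^{1/3}+\frac14<\frac43$, the upper bound follows.

For the asymptotics, put $u=(\log q)/\lambda$. Then $e^{-u}=1-e^{-\lambda u}\le\lambda u$, so $ue^u\ge1/\lambda$. For $\lambda=1/d$ with $d\ge3$, this implies $u\ge\log d-\log\log d$. Hence

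$$\frac{\log d-\log\log d}d\le Q(\mathcal M_{d+1})\le\frac1d\log\Big(\frac43+\frac{3d}4\Big).\qquad∎$$

**Proof of Theorem 3.** If $p=1$ or $\lambda=1$, the aligned state is pure and there is nothing to prove. Otherwise put $r_0=\lambda(1-p)/p\le\lambda/3$, so that $p_0=p$. Case 2 of Lemma 8 and Proposition 7, with $\mu=\pi_p$, give

$$J\le n\,[pa+(1-p)b].$$

By (19), the aligned state $(p|1\rangle\langle1|+(1-p)\sigma)^{\otimes n}$ attains this bound. For fixed $\mu$, maximizing $J$ is the same as minimizing $S(\rho)$. ∎
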